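\documentclass[aip,amsmath,amssymb,preprint]{revtex4-1}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}

\title{Current-phase relation of interacting atomtronic circuits: Exact channels and sharp bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
{\bf Abstract.}
Atomtronic devices rely on the way a matter-wave current depends on a phase difference. For interacting weak links, this dependence is usually assumed to be sinusoidal or is computed approximately. Here we determine its general form for any lattice circuit of repulsive bosons, or of attractive spin-$1/2$ fermions, attached to macroscopic condensates. The geometry, disorder, interaction strength and temperature are arbitrary. The equilibrium current is exactly a positive superposition of channels $\sin\varphi/[1-\tau\sin^2(\varphi/2)]$ with $0\le\tau\le1$, a structure so far known from single-particle scattering theory. Its harmonics therefore alternate in sign and decrease, and the flux quantum cannot fractionalize. For bosons at zero temperature we prove $D\sin\varphi\le I(\varphi)\le D\varphi$, where $D$ is the phase stiffness. The critical current thus lies between $D$ and $\pi D$, and both constants are optimal. Finally, we bound the gap of the circuit from below and show that a bosonic ground state can become degenerate only at half a flux quantum.
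\end{abstract}

\maketitle

\section{INTRODUCTION}

Ultracold atoms can be guided through rings, channels and junctions whose shape and interactions are under experimental control. The roadmap of Amico \emph{et al.}\cite{roadmap} describes how such circuits serve as sensors, qubits and probes of many-body physics. These uses rest on one quantity: the current $I(\varphi)$ driven by a phase difference or an effective flux $\varphi$.\cite{polo} It has been measured for weak links in both Bose and Fermi superfluids.\cite{eckel,kwon}

The roadmap contains two kinds of results on this response. First, the Atomtronic Quantum Interference Device (AQUID) is described by sinusoidal junctions and has a qubit working point at half a flux quantum (Sec.~X of Ref.~\onlinecite{roadmap}). This picture comes from quantum phase models, mean-field theory and the diagonalization of small systems. Second, for attractive bosons and for repulsive fermions, the flux period can shrink by a factor equal to the particle number (Secs.~XIV and XV). Interactions can therefore change $I(\varphi)$ completely, and it is natural to ask which shapes are possible in the usual case of repulsive bosons or attractive fermions. Corrections to the sinusoid have been obtained in perturbation theory\cite{meier} and in mean-field theory.\cite{piazza}

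Two lines of work give general statements. For strictly one-dimensional rings, Leggett's argument locates the maximum of the ground-state energy,\cite{leggett91} and Waintal \emph{et al.} located the minimum of the free energy.\cite{waintal} Neither determines the behaviour in between. For short superconducting junctions, Beenakker expressed the whole function through transmission eigenvalues.\cite{beenakker} Akhmerov recently extended this representation to time-reversal-symmetric $s$-wave junctions of any length, and used it to bound the quartic term of the free energy.\cite{akhmerov} These formulas are built on single-particle transmissions, which a strongly interacting link does not possess.

In this article we show that the channel representation nevertheless holds with interactions, for both statistics. The transmissions are replaced by the zeros of the many-body partition function in the complex $\varphi$ plane. For bosons we also control the phase of the many-body ground state, and obtain from it an optimal bound on the current.

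Our tool is the Lee--Yang theorem.\cite{leeyang} It was extended to quantum spins by Asano\cite{asano} and by Suzuki and Fisher,\cite{suzuki} to multicomponent complex fields by Dunlop\cite{dunlop} and by Lieb and Sokal,\cite{liebsokal} and to attractive fermions by Rayudu \emph{et al.}\cite{rayudu} Result~1 below is a variant of these theorems. We derive it because we need independent complex fields on each site, unbounded boson occupations, and information on the ground-state vector. The new statements are Results~2--4.

Section~\ref{sec:model} introduces the circuits and locates the zeros. Section~\ref{sec:channels} gives the channel representation, and Sec.~\ref{sec:critical} the bounds on the critical current. Section~\ref{sec:aquid} deals with the AQUID. We set $\hbar=k_B=1$.

\section{WEAK LINKS BETWEEN CONDENSATES}
\label{sec:model}

\subsection{Bosonic and fermionic circuits}

\paragraph*{Model:}
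The circuit is a finite set of sites $i$, coupled with amplitudes $t_{i\alpha}\ge0$ to condensates with phases $\varphi_\alpha$. The Hamiltonian is
\begin{equation}
H=H_0-\sum_i\big(h_ib_i^\dagger+\tilde h_ib_i\big),\qquad
h_i=\sum_\alpha t_{i\alpha}e^{i\varphi_\alpha},\qquad
\tilde h_i=\sum_\alpha t_{i\alpha}e^{-i\varphi_\alpha}.
\label{H}
\end{equation}
For bosons, $b_i=a_i$ and
\begin{equation}
H_0=-\sum_{i\ne j}J_{ij}a_i^\dagger a_j+\sum_i\Big[V_in_i+\frac{U_i}{2}n_i(n_i-1)\Big],
\label{BH}
\end{equation}
with $J_{ij}=J_{ji}\ge0$ and $0<U_i\le\infty$. For fermions, $b_i=c_{i\downarrow}c_{i\uparrow}$, the $\varphi_\alpha$ are pair phases, and
\begin{equation}
H_0=-\sum_{i\ne j,\sigma}J_{ij}c_{i\sigma}^\dagger c_{j\sigma}+\sum_i\big[V_in_i+U_in_{i\uparrow}n_{i\downarrow}\big],
\label{FH}
\end{equation}
with real $J_{ij}=J_{ji}$ and $U_i\le0$. The real potentials $V_i$ include the chemical potential. Nothing is assumed about the dimension of the lattice or the range of the hopping.

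We write $Z=\Tr e^{-\beta H}$ and $F=-T\ln Z$, with $T=1/\beta$. At $T=0$, $F$ is the ground-state energy $E$. Since $H_0$ conserves the particle number, $Z$ is unchanged by a common shift of all phases. For two terminals we take $\varphi_{1,2}=\pm\varphi/2$ and define the current and the stiffness by
\begin{equation}
I(\varphi)=F'(\varphi),\qquad D=I'(0).
\end{equation}

\subsection{Zeros of the partition function}
\label{sec:zeros}

We call an entire function \emph{stable} if it has no zero when all its arguments have positive real part. Let $\mathcal S$ be the class of functions that are stable or identically zero. It is closed under products. By Hurwitz's theorem, it is also closed under locally uniform limits, and hence under setting a variable to zero.

\paragraph*{Result 1:}
\emph{As a function of independent complex fields $h_i,\tilde h_i$, the partition function is a locally uniform limit of polynomials in $\mathcal S$. For complex phases,}
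\begin{equation}
Z\ne0\quad\text{whenever}\quad|\re(\varphi_\alpha-\varphi_{\alpha'})|<\pi\quad\text{for all }\alpha,\alpha'.
\label{strip}
\end{equation}

Equation~\eqref{strip} follows from the first statement. Set the fields to zero on the sites without contacts. The remaining function is in $\mathcal S$ and is positive for real $h=\tilde h$, so it is stable. After a common shift we have $|\re\varphi_\alpha|<\pi/2$, and then $\re h_i>0$ and $\re\tilde h_i>0$ on all contacted sites. We derive the first statement in four steps.

\paragraph*{Contraction:}
Let $p=p_{00}+p_{10}x+p_{01}y+p_{11}xy$ be in $\mathcal S$, with coefficients that are polynomials in other variables. Then its contraction $p_{00}+p_{11}$ is in $\mathcal S$. This is a half-plane form of Asano's lemma.\cite{asano} To see it, suppose that $p$ is stable and put $x=y=(1+\xi)/(1-\xi)$. The quadratic $(1-\xi)^2p=k_0+k_1\xi+k_2\xi^2$ has no zero in $|\xi|<1$, so $k_0\ne0$ and $|k_2/k_0|\le1$. By the maximum modulus principle in the other variables, $k_2/k_0$ equals $-1$ either nowhere or everywhere. The claim follows from $k_0+k_2=2(p_{00}+p_{11})$.

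\paragraph*{Hard-core bosons:}
Label the basis states by the set $S$ of occupied sites. To an operator $O$ we assign the symbol $\sum_{S,S'}\langle S|O|S'\rangle x^Sy^{S'}$, where $x^S=\prod_{i\in S}x_i$. The symbol of $OO'$ is obtained by multiplying the two symbols and contracting each $y_i$ of $O$ with the $x_i$ of $O'$. The trace is obtained by contracting each $x_i$ with $y_i$. Up to stable factors $1+x_ky_k$ from the spectator sites, the Trotter factors of $e^{-\beta H}$ with time step $\epsilon$ have the symbols
\begin{align}
e^{-\epsilon V_in_i}&:\quad x_i\,(x_i^{-1}+e^{-\epsilon V_i}y_i),\nonumber\\
1+\epsilon h_ia_i^\dagger&:\quad x_i\,(x_i^{-1}+y_i+\epsilon h_i),\nonumber\\
1+\epsilon\tilde h_ia_i&:\quad y_i\,(y_i^{-1}+x_i+\epsilon\tilde h_i),\label{gates}\\
1+\epsilon J_{ij}a_i^\dagger a_j&:\quad x_iy_j\big[(x_i^{-1}+y_i)(y_j^{-1}+x_j)+\epsilon J_{ij}\big].\nonumber
\end{align}
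Each round bracket has positive real part, and a product of two such numbers never lies on $(-\infty,0]$. All four symbols are therefore stable. The Trotter approximants of $Z$ are then in $\mathcal S$, and they converge locally uniformly.

\paragraph*{Finite repulsion:}
Following Griffiths,\cite{griffiths} we replace each site with $U_i<\infty$ by $R$ hard-core sites and set $A_i=R^{-1/2}\sum_{k=1}^Ra_{ik}$. On the permutation-symmetric states $|n\rangle$, $0\le n\le R$,
\begin{equation}
A_i|n\rangle=\sqrt{n\Big(1-\frac{n-1}{R}\Big)}\,|n-1\rangle,\qquad
n_i(n_i-1)=(R-1)n_i-\sum_{k\ne l}a_{ik}^\dagger a_{il}.
\label{split}
\end{equation}
Let $H_R$ be the Hamiltonian on these states with $a_i$ replaced by $A_i$ in the hopping and contact terms. By Eq.~\eqref{split}, the repulsion is a potential plus a hopping of positive amplitude $U_i/2$. Hence $H_R$ is the restriction to symmetric states of a hard-core Hamiltonian $\hat H_R$ of the type just treated.

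The projector $P$ on the symmetric states has, for each group of $R$ sites, the symbol $\sum_n\binom Rn^{-1}e_n(x)e_n(y)$, where $e_n$ is the elementary symmetric polynomial. The Grace--Walsh--Szeg\H{o} theorem\cite{borcea} states that a symmetric polynomial of degree at most one in each variable, evaluated at points of a half-plane, takes the same value with all arguments equal to a single point of that half-plane. Applied to $x$ and then to $y$, it shows that the symbol equals $(1+x_0y_0)^R$ for some $x_0,y_0$ with positive real part. The symbol is thus stable, and the statement holds for $Z_R=\Tr Pe^{-\beta\hat H_R}$.

To let $R\to\infty$, expand $Z$ in the off-diagonal terms of $H$, as a sum over closed imaginary-time trajectories of the occupation numbers. Suppose that all fields have modulus at most $\eta$. The sum of the moduli of the weights is then at most the partition function with $h_i=\tilde h_i=\eta$. The hopping is bounded by a multiple of $\sum_in_i$, and $a_i+a_i^\dagger\le2\sqrt{n_i+1}$, so this Hamiltonian is bounded below by $c\sum_in_i^2-C(1+\eta^{4/3})$ with $c>0$. The sum therefore converges absolutely, $Z$ is entire, and
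\begin{equation}
|Z|\le C_\beta\exp\big[C\beta(1+\eta^{4/3})\big],
\label{growth}
\end{equation}
with $C_\beta$ nonincreasing in $\beta$. By Eq.~\eqref{split}, the weight of a trajectory in $Z_R$ is its weight in $Z$ times a factor in $[0,1]$ that tends to one. Dominated convergence gives $Z_R\to Z$ locally uniformly.

\paragraph*{Fermions:}
Let $H_1$ be the quadratic part of Eq.~\eqref{FH}, with $V_i$ replaced by $V_i-|U_i|$. For $\epsilon=\beta/M$ define
\begin{equation}
Q=\Tr\prod_{m=1}^M\Big[e^{\sum_ix_{im}b_i^\dagger}\,e^{-\epsilon H_1}\,e^{\sum_iy_{im}b_i}\Big].
\end{equation}
Inserting coherent states between the brackets turns $Q$ into the Grassmann integral of $\exp(\bar\psi_\uparrow X\bar\psi_\downarrow+\psi_\downarrow Y\psi_\uparrow-\sum_\sigma\bar\psi_\sigma K\psi_\sigma)$. Here $X$ and $Y$ are diagonal matrices with entries $x_{im}$ and $y_{im}$, and $K$ is real and independent of spin. The exponent is bilinear in $(\bar\psi_\uparrow,\psi_\downarrow)$ and $(\bar\psi_\downarrow,\psi_\uparrow)$, so
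\begin{equation}
Q=\pm\det\begin{pmatrix}X&-K\\K^{\mathsf T}&Y\end{pmatrix}.
\end{equation}
The Hermitian part of this matrix is $\mathrm{diag}(\re X,\re Y)$. When it is positive the matrix is invertible, so $Q$ is stable.

Now put $x_{im}=\epsilon h_i+\sqrt{\epsilon|U_i|}\,x'_{im}$ and $y_{im}=\epsilon\tilde h_i+\sqrt{\epsilon|U_i|}\,y'_{im}$, and contract $y'_{im}$ with $x'_{i,m+1}$, cyclically in $m$. Since $b_i^2=0$, the factor between two consecutive $e^{-\epsilon H_1}$ becomes
\begin{equation}
\prod_i\big[(1+\epsilon\tilde h_ib_i)(1+\epsilon h_ib_i^\dagger)+\epsilon|U_i|\,b_ib_i^\dagger\big].
\end{equation}
As $b_ib_i^\dagger=1-n_i+n_{i\uparrow}n_{i\downarrow}$, the Trotter limit is $Z\exp(\beta\sum_i|U_i|)$. This completes the derivation. Equation~\eqref{growth} holds for fermions too, because $\|H\|\le C(1+\eta)$.

\subsection{Closed circuits}
\label{sec:closed}

Two kinds of closed bosonic rings with a fixed atom number $N$ are covered.

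The first is a ring whose bulk is a single condensate mode $d$, closed on itself through the network~\eqref{BH}. The contact terms are $-N^{-1/2}\sum_i(h_ia_i^\dagger d+\tilde h_ia_id^\dagger)$, the bulk has a charging energy $U_d(n_d-N)^2/2$ with $U_d\ge0$, and $\varphi$ is the flux. Each trajectory weight again differs from its value in $Z$ by a factor in $[0,1]$, which tends to one as $N\to\infty$ and $U_d\to0$. The partition function of the ring therefore converges to $Z$.

The second is the two-mode AQUID, made of two wells joined by two junctions. Here $a_2^\dagger a_1$ acts as $\sqrt N A$ with $R=N$. The Hamiltonian is a one-site $H_R$, and the results below hold exactly for every $N$.

\section{TRANSMISSION CHANNELS OF AN INTERACTING WEAK LINK}
\label{sec:channels}

We now consider two terminals and write $s=\sin^2(\varphi/2)$.

\subsection{Channel representation}

\paragraph*{Result 2:}
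\emph{For $T>0$ there are numbers $0<\tau_k<1$, with $\sum_k\tau_k<\infty$, such that}
\begin{equation}
Z(\varphi)=Z(0)\prod_k\big(1-\tau_k\sin^2\tfrac\varphi2\big).
\label{product}
\end{equation}
\emph{For every $T\ge0$ we have $D\ge0$, and there is a probability measure $\rho$ on $[0,1]$ such that}
\begin{equation}
I(\varphi)=D\sin\varphi\int\frac{d\rho(\tau)}{1-\tau\sin^2(\varphi/2)},\qquad|\varphi|<\pi.
\label{CPR}
\end{equation}

\paragraph*{Derivation:}
The function $Z(\varphi)$ is entire and $2\pi$-periodic. It is even, because $H(-\varphi)$ is the complex conjugate of $H(\varphi)$ for real $\varphi$. Hence it is an entire function of $s$. The strip $|\re\varphi|<\pi$ covers all $s\notin[1,\infty)$, and $Z(\pi)>0$. By Result~1, all zeros $s_k$ are real and larger than one. The fields are bounded by a multiple of $(1+|s|)^{1/2}$, so by Eq.~\eqref{growth} the order of $Z$ in $s$ is at most $2/3$. Hadamard's factorization for order less than one gives Eq.~\eqref{product}, with $\tau_k=1/s_k$.

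Define the measure $D\rho=(T/2)\sum_k\tau_k\delta_{\tau_k}$. The logarithm of Eq.~\eqref{product} is
\begin{equation}
F(\varphi)-F(0)=2D\int\frac{-\ln(1-\tau s)}{\tau}\,d\rho(\tau)\;\ge\;2Ds,
\label{free}
\end{equation}
and its derivative is Eq.~\eqref{CPR}. As $T\to0$ the left-hand side converges, so $D$ stays bounded and the measures $D\rho$ have a weakly convergent subsequence. For $s<1$ the integrand is continuous on $0\le\tau\le1$, with value $s$ at $\tau=0$. Equation~\eqref{free}, and with it Eq.~\eqref{CPR}, therefore holds at $T=0$.

The last argument applies to any sequence of circuits for which $F(\varphi)-F(0)$ converges pointwise, and shows that $D$ and $I(\varphi)$ converge as well. Equation~\eqref{CPR} thus holds in any continuum or infinite-size limit that exists.

\subsection{Harmonics and absence of fractionalization}

If $D=0$ there is no current at all, so we assume $D>0$. Each channel in Eq.~\eqref{CPR}, and its logarithmic derivative with respect to $\varphi$, increases with $\tau$ for $0<\varphi<\pi$. Comparing with $\tau=0$ and $\tau=1$ gives
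\begin{equation}
D\sin\varphi\le I(\varphi)\le2D\tan\frac\varphi2,\qquad
\cot\varphi\le\frac{I'(\varphi)}{I(\varphi)}\le\frac1{\sin\varphi}.
\label{general}
\end{equation}
The free energy therefore increases strictly from $\varphi=0$ to $\varphi=\pi$. It has a single minimum per period, and no reduced period can occur. Moreover, $|I'/I|\le1/\sin\varphi$ for any number of atoms. Away from integer and half-integer flux, the relative response of the equilibrium current cannot show an $N$-fold enhancement.

For the harmonics, write $\tau=4r/(1+r)^2$. For $0\le r<1$,
\begin{equation}
\frac{\sin\varphi}{1-\tau s}=\frac{(1+r)^2\sin\varphi}{1+2r\cos\varphi+r^2}=(1+r)^2\sum_{n\ge1}(-r)^{n-1}\sin n\varphi .
\end{equation}
The integral of $I$ over $(0,\pi)$ is finite. This excludes an atom of $\rho$ at $\tau=1$, and allows us to compute the Fourier coefficients channel by channel. The Fourier series of the current is
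\begin{equation}
\sum_{n\ge1}(-1)^{n-1}I_n\sin n\varphi,\qquad I_n=D\int(1+r)^2r^{n-1}d\rho .
\end{equation}
The $I_n$ are thus the moments of a positive measure on $[0,1]$. In particular,
\begin{equation}
I_1\ge I_2\ge I_3\ge\dots\ge0,\qquad I_n^2\le I_{n-1}I_{n+1}.
\label{moments}
\end{equation}
These inequalities contain no parameters and can be tested directly on a measured current-phase relation.

\subsection{Role of the sign of the interaction}

Result~2 fails for an arbitrarily weak interaction of the opposite sign. Consider one site coupled with amplitude $t$ to both terminals, so that $|h|^2=4t^2(1-s)$.

For bosons, take $V>0$ and $-V<U<0$, and add a three-body repulsion that keeps all levels with $n\ge3$ at positive energy. Fourth-order perturbation theory gives
\begin{equation}
E=-\frac{|h|^2}{V}+\frac{U|h|^4}{V^3(2V+U)}+O(t^6),\qquad I_2=\frac{4Ut^4}{V^3(2V+U)}+O(t^6).
\end{equation}
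For small $t$ we have $I_2<0$, in conflict with Eq.~\eqref{moments}.

For fermions with $V=-U/2$, one finds $Z=2\cosh(2\beta t\sqrt{1-s})+2e^{\beta U/2}$. For any $U>0$ this function is not constant and has no zero with $s>1$, in conflict with Eq.~\eqref{product}.

\section{CRITICAL CURRENT OF BOSONIC CIRCUITS}
\label{sec:critical}

The upper bound on $I$ in Eq.~\eqref{general} diverges at $\varphi=\pi$. For bosons at $T=0$ it can be replaced by an optimal one. Let $\mathcal E(\varphi)=E(\varphi)-E(0)$, and let $I_c$ be the supremum of $I$ on $(0,\pi)$.

\paragraph*{Result 3:}
\emph{For the model~\eqref{BH} at $T=0$, the ratio $\mathcal E(\varphi)/\varphi^2$ is nonincreasing on $(0,\pi]$. For $0<\varphi<\pi$,}
\begin{equation}
D\sin\varphi\le I(\varphi)\le D\varphi,\qquad D\le I_c\le\pi D,
\label{sharp}
\end{equation}
\begin{equation}
\frac{\varphi^2}{\pi^2}\,\mathcal E(\pi)\le\mathcal E(\varphi)\le\sin^2\frac\varphi2\;\mathcal E(\pi).
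\label{shape}
\end{equation}
\emph{None of these bounds can be improved.}

\subsection{Phase of the many-body ground state}

We first show that the ground state has no vortices in configuration space. Fix $0<\varphi<\pi$ and work with $H_R$, whose lowest eigenvalue is $E_R$. The fields have nonnegative real part, so the symbols~\eqref{gates} are stable in $x$ and $y$. Hence the symbol of $Pe^{-\beta(\hat H_R-E_R)}$ is in $\mathcal S$. Letting $\beta\to\infty$, we find that the symbol of the ground-state projector is stable. Setting all $y_k=1$ gives a ground state $\psi$ whose polynomial $p(x)=\sum_S\psi(S)x^S$ is stable.

To handle possible zeros of $\psi$, let $\psi_\kappa=\prod_k[1+\kappa(a_k+a_k^\dagger)]\psi$, where $0<\kappa<1$ and $k$ runs over all hard-core sites. For $k\notin S$,
\begin{equation}
\psi_\kappa(S)+x\,\psi_\kappa(S\cup k)=\kappa^{|S|}(1+\kappa x)\,p(z).
\end{equation}
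Here $z_k=(x+\kappa)/(1+\kappa x)$, while $z_l=1/\kappa$ for $l\in S$ and $z_l=\kappa$ on the other sites. For $\re x\ge0$ all components of $z$ have positive real part, so this expression does not vanish. Every amplitude $\psi_\kappa(S)$ is also nonzero, being $\kappa^{|S|}$ times a value of $p$ at positive arguments. It follows that
\begin{equation}
\re\frac{\psi_\kappa(S\cup k)}{\psi_\kappa(S)}>0 .
\end{equation}

Adding one atom thus changes the phase by an angle in $(-\pi/2,\pi/2)$. Around the square $S$, $S\cup k$, $S\cup k\cup l$, $S\cup l$, the four signed angles add up to a multiple of $2\pi$ of modulus less than $2\pi$, that is, to zero. Squares generate all cycles of the hypercube, so the angles are the increments of a single real function. This function depends only on the occupation numbers $\mathbf n$, because $\psi_\kappa$ is symmetric. Taking a convergent subsequence as $\kappa\to0$, we obtain
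\begin{equation}
\psi(\mathbf n)=f(\mathbf n)e^{i\vartheta(\mathbf n)},\qquad f\ge0,\qquad|\vartheta(\mathbf n+\mathbf e_i)-\vartheta(\mathbf n)|\le\frac\pi2 ,
\label{phase}
\end{equation}
where $\mathbf e_i$ denotes one atom on site $i$.

\subsection{Rescaling of the phase}

Normalize $\psi$, and use $\psi^{(\lambda)}=fe^{i\lambda\vartheta}$ as a trial state at phase difference $\lambda\varphi$. Its energy is
\begin{equation}
\langle\psi^{(\lambda)}|H_R(\lambda\varphi)|\psi^{(\lambda)}\rangle-E_R(0)=\mathcal A+\sum_ec_e(1-\cos\lambda\theta_e),
\label{trial}
\end{equation}
where $\mathcal A=\langle f|H_R(0)|f\rangle-E_R(0)\ge0$. The sum runs over the elementary moves $e$, and the weights $c_e\ge0$ do not depend on $\lambda$. For a hop, $\theta_e=\vartheta(\mathbf n+\mathbf e_i)-\vartheta(\mathbf n+\mathbf e_j)$. For an atom entering from terminal $\alpha$, $\theta_e=\vartheta(\mathbf n+\mathbf e_i)-\vartheta(\mathbf n)-\varphi_\alpha$. By Eq.~\eqref{phase}, $|\theta_e|\le\pi$ in both cases.

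For $\lambda\ge1$ and $0\le x\le\pi/2$ we have $|\sin\lambda x|\le\lambda\sin x$. If $\lambda x\le\pi/2$, this holds because $\sin x/x$ decreases. Otherwise $\lambda\sin x\ge2\lambda x/\pi\ge1$. Hence $1-\cos\lambda\theta_e\le\lambda^2(1-\cos\theta_e)$. Equation~\eqref{trial} equals $E_R(\varphi)-E_R(0)$ at $\lambda=1$, so the variational principle gives
\begin{equation}
E_R(\lambda\varphi)-E_R(0)\le\lambda^2\,[E_R(\varphi)-E_R(0)],\qquad\lambda\ge1 .
\end{equation}

Next, $E_R\to E$ as $R\to\infty$. Indeed, trial states with finitely many atoms give $\limsup E_R\le E$, while $E_R\ge-T\ln Z_R$ gives $\liminf E_R\ge F$ for every $T>0$. Thus $\mathcal E/\varphi^2$ is nonincreasing. Its limit at zero is $D/2$, and therefore
\begin{equation}
\varphi I(\varphi)\le2\mathcal E(\varphi)\le D\varphi^2 .
\end{equation}
Together with Eq.~\eqref{general}, this proves Eq.~\eqref{sharp}. The monotonicity also gives the lower bound in Eq.~\eqref{shape}. The upper bound holds because $\mathcal E/s$ is nondecreasing, by Eq.~\eqref{free}.

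\subsection{Circuits that approach the bounds}

A single hard-core site has $E=V/2-\sqrt{V^2/4+4t^2\cos^2(\varphi/2)}$. As $V/t\to\infty$, we get $I/D\to\sin\varphi$ and $\mathcal E(\varphi)/\mathcal E(\pi)\to s$, uniformly in $\varphi$.

For the opposite extreme, take a chain of $m-1$ sites with $m\ge5$, $J=1$, $V_i=-u$ and $U_i=u/\nu$, with contacts $t=\sqrt\nu$ at its ends. The minima of the normal and antinormal coherent-state symbols of $H$ bound $E$ from above and from below. With $a_j=\sqrt\nu z_j$, these symbols differ by $u-2u|z_j|^2+u/\nu$ per site. Hence, as $\nu\to\infty$,
\begin{equation}
\frac E\nu\to\min_z\Big\{-2\sum_{j=0}^{m-1}\re(\bar z_jz_{j+1})+u\sum_{j=1}^{m-1}\Big(\frac{|z_j|^4}2-|z_j|^2\Big)\Big\},
\end{equation}
with $z_0=\bar z_m=e^{i\varphi/2}$. Letting $u\to\infty$ forces $|z_j|=1$. It remains to minimize $2\sum_j(1-\cos\theta_j)$ over $m$ bond phases whose sum is $\varphi$ modulo $2\pi$. Equal phases cost at most $\pi^2/m<2$, so every minimizer has $|\theta_j|<\pi/2$. By convexity, the minimum is $2m[1-\cos(\varphi/m)]$. Thus $I/D\to m\sin(\varphi/m)$. As $m\to\infty$, we get $I/D\to\varphi$ and $\mathcal E(\varphi)/\mathcal E(\pi)\to\varphi^2/\pi^2$. This completes the derivation of Result~3.

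\paragraph*{Discussion:}
The sinusoid of a tunnel junction and the sawtooth of a clean superfluid are the extreme cases among all repulsive bosonic links. The linear response alone fixes the critical current to within a factor $\pi$. Expanding Eq.~\eqref{sharp} at small phase gives $-D\le E''''(0)\le0$. For superconducting junctions, the analogous sign condition on the quartic term had been conjectured, and Akhmerov disproved it with a four-site example.\cite{akhmerov} For bosonic ground states it holds, and extends to the whole half period.

\section{THE ATOMTRONIC QUANTUM INTERFERENCE DEVICE}
\label{sec:aquid}

\subsection{Working point and gap}

A flux qubit operates where two many-body levels approach each other. To see where this can happen, we allow any number of terminals, with $\varphi_\alpha=q_\alpha\varphi$ and fixed real $|q_\alpha|\le1/2$. Let $\Delta(\varphi)$ be the difference between the two lowest eigenvalues, counted with multiplicity.

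\paragraph*{Result 4:}
\emph{For both statistics and $0<a\le|\varphi|<\pi$,}
\begin{equation}
\Delta(\varphi)\ge\delta_a\,\frac{1-\tan(|\varphi|/4)}{\ln[2\cot(a/4)]},\qquad\delta_a=\min_{|\chi|\le a}\Delta(\chi).
\label{gap}
\end{equation}

The idea of deducing a gap from a zero-free region goes back to Penrose and Lebowitz.\cite{penrose} Recent work has applied it to quantum systems,\cite{takahashi,rayudu,wei} giving gaps proportional to a field that acts on every site. Here the fields act only at the contacts, and we propagate the gap in the phase instead.

\paragraph*{Derivation:}
The variable $w=\tan(\varphi/4)$ maps the strip $|\re\varphi|<\pi$ onto the unit disc, where $F=-T\ln Z$ is analytic by Result~1. For $\beta\ge1$, Eq.~\eqref{growth} bounds $\re(-F)$ from above on compact sets, and $F(0)$ is bounded. By the Borel--Carath\'eodory inequality, $F$ is bounded on compact sets uniformly in $\beta\ge1$. By Vitali's theorem, it converges as $\beta\to\infty$ to an analytic continuation of $E$.

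The function $G_\beta=\beta(E-F)$ is thus analytic in the disc. For real $\varphi$ it equals $\ln\sum_ke^{-\beta(E_k-E)}$, where the $E_k$ are the eigenvalues of $H$. Hence, for $\beta\ge1$,
\begin{equation}
\tfrac12e^{-\beta\Delta(\varphi)}\le G_\beta(\varphi)\le Ce^{-(\beta-1)\Delta(\varphi)}.
\label{G}
\end{equation}
Put $w_a=\tan(a/4)$ and fix $w_a<\varrho<1$. The subharmonic function $v_\beta=\beta^{-1}\ln|G_\beta|$ is at most $-\delta_a+o(1)$ on the segment $[-w_a,w_a]$. It is at most $o(1)$ on the circle $|w|=\varrho$, where $G_\beta=O(\beta)$.

Let $g(w)=\re\,\mathrm{arcosh}(w/w_a)\ge0$. This function vanishes on the segment and is harmonic outside it. Its level curves are ellipses with foci $\pm w_a$, so $g\ge g(\varrho)$ on the circle. The maximum principle in the slit disc gives
\begin{equation}
v_\beta(w)\le-\delta_a\,[1-g(w)/g(\varrho)]+o(1).
\end{equation}
Use the lower bound in Eq.~\eqref{G}, let $\beta\to\infty$, and then let $\varrho\to1$. We obtain $\Delta\ge\delta_a[g(1)-g(|w|)]/g(1)$. Equation~\eqref{gap} follows from $g'\ge1$ on $(w_a,1)$ and $g(1)\le\ln(2/w_a)$.

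\paragraph*{Discussion:}
If the ground state at $\varphi=0$ is unique, then $\delta_a>0$ for small $a$. For bosons, the Perron--Frobenius theorem guarantees this whenever every site is connected to a contact. The ground state then remains unique as long as all phases lie in an arc shorter than $\pi$. This extends to interacting circuits the discrete-vortex condition found by van Heck, Mi and Akhmerov for Andreev levels.\cite{vanheck} With two terminals, the gap can close only at half a flux quantum, and no faster than linearly in $\pi-|\varphi|$. This supports the working point adopted in Ref.~\onlinecite{roadmap} without any approximation for the link.

\subsection{Bistability and circulating states}

Insert a two-terminal link in a loop with inductive energy $E_L$ and applied flux $\Omega$. The static potential for the phase is
\begin{equation}
\mathcal U(\varphi)=F(\varphi)+\tfrac12E_L(\varphi-\Omega)^2 .
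\end{equation}
At $\Omega=\pi$, Eq.~\eqref{general} gives $\mathcal U'(\pi-x)\ge D\sin x-E_Lx$ for $0<x<\pi$. If $D>E_L$, the point $\varphi=\pi$ is a local maximum between two degenerate minima. The double-well condition of a sinusoidal junction is therefore sufficient for every link considered here, with $D$ in place of the Josephson energy.

At $\Omega=0$, we have $\mathcal U'(3\pi/2)\le-D+3\pi E_L/2$. A metastable circulating state thus exists if $D>3\pi E_L/2$. For bosons at $T=0$, none exists if $D<E_L$. Indeed, $\mathcal U$ increases on $(0,\pi)$ because $I\ge0$, and beyond $\pi$ because $E_L\varphi>\pi D\ge|I|$. The threshold is therefore located between $D=E_L$ and $D=3\pi E_L/2$, whatever the structure of the link.

\section{CONCLUDING REMARKS AND OUTLOOK}

We have shown that the equilibrium current through a circuit of repulsive bosons or attractive fermions is a sum over transmission channels, at any interaction strength and temperature. The fractional flux quantum found for the opposite signs of the interaction is excluded in these circuits. For bosonic ground states, the current lies between the sinusoid and the sawtooth with the same slope at the origin.

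The results have three limits. First, they concern equilibrium, and do not describe the metastable branches of a multivalued current-phase relation.\cite{piazza} Second, we have proved $I\le D\varphi$ only for bosons at $T=0$, and we have not extended the sharper quartic bound of Ref.~\onlinecite{akhmerov} to interacting fermions. Third, the flux must enter through the contacts. Apart from the cases of Sec.~\ref{sec:closed}, the derivation does not cover an isolated ring in which every site has a finite charging energy. Whether Eq.~\eqref{CPR} holds for such a ring of repulsive bosons remains open.

In outlook, Eqs.~\eqref{moments} and \eqref{sharp} can be compared with measurements of the kind already performed on atomic weak links.\cite{eckel,kwon} They also provide exact checks on approximate theories in the strongly correlated regime, including the BEC-BCS crossover.

\begin{thebibliography}{99}
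\bibitem{roadmap} L. Amico \emph{et al.}, ``Roadmap on Atomtronics: State of the art and perspective,'' AVS Quantum Sci. {\bf3}, 039201 (2021), arXiv:2008.04439.
\bibitem{polo} J. Polo, W. J. Chetcuti, T. Haug, A. Minguzzi, K. Wright, and L. Amico, Phys. Rep. {\bf1137}, 1 (2025).
\bibitem{eckel} S. Eckel, F. Jendrzejewski, A. Kumar, C. J. Lobb, and G. K. Campbell, Phys. Rev. X {\bf4}, 031052 (2014).
\bibitem{kwon} W. J. Kwon \emph{et al.}, Science {\bf369}, 84 (2020).
\bibitem{meier} F. Meier and W. Zwerger, Phys. Rev. A {\bf64}, 033610 (2001).
\bibitem{piazza} F. Piazza, L. A. Collins, and A. Smerzi, Phys. Rev. A {\bf81}, 033613 (2010).
\bibitem{leggett91} A. J. Leggett, in \emph{Granular Nanoelectronics} (Plenum, New York, 1991), p.~297.
\bibitem{waintal} X. Waintal, G. Fleury, K. Kazymyrenko, M. Houzet, P. Schmitteckert, and D. Weinmann, Phys. Rev. Lett. {\bf101}, 106804 (2008).
\bibitem{beenakker} C. W. J. Beenakker, Phys. Rev. Lett. {\bf67}, 3836 (1991).
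\bibitem{akhmerov} A. R. Akhmerov, ``Transmission representation of the Josephson free energy beyond the short-junction limit,'' arXiv:2610.18980 (2026).
\bibitem{leeyang} T. D. Lee and C. N. Yang, Phys. Rev. {\bf87}, 410 (1952).
\bibitem{asano} T. Asano, J. Phys. Soc. Jpn. {\bf29}, 350 (1970).
\bibitem{suzuki} M. Suzuki and M. E. Fisher, J. Math. Phys. {\bf12}, 235 (1971).
\bibitem{dunlop} F. Dunlop, Commun. Math. Phys. {\bf69}, 81 (1979).
\bibitem{liebsokal} E. H. Lieb and A. D. Sokal, Commun. Math. Phys. {\bf80}, 153 (1981).
\bibitem{rayudu} C. Rayudu, T. Misawa, A. Zhao, and J. Takahashi, ``Lee-Yang theorem for fermions,'' arXiv:2609.23942 (2026).
\bibitem{griffiths} R. B. Griffiths, J. Math. Phys. {\bf10}, 1559 (1969).
\bibitem{borcea} See J. Borcea and P. Br\"and\'en, Commun. Pure Appl. Math. {\bf62}, 1595 (2009).
\bibitem{penrose} O. Penrose and J. L. Lebowitz, Commun. Math. Phys. {\bf39}, 165 (1974).
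\bibitem{takahashi} C. Rayudu and J. Takahashi, ``Spectral gap of Lee-Yang Hamiltonians,'' arXiv:2607.10765 (2026).
\bibitem{wei} D. Wei, ``Generators of stability-preserving semigroups, spectral gaps, and classical ground-state computation,'' arXiv:2609.26802 (2026).
\bibitem{vanheck} B. van Heck, S. Mi, and A. R. Akhmerov, Phys. Rev. B {\bf90}, 155450 (2014).
\end{thebibliography}

\end{document}
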